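\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\db}{\overline{\partial}}
\newcommand{\dbs}{\overline{\partial}^{*}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of a condition for global regularity]{A short proof of
Straube's sufficient condition for global regularity of the
$\overline{\partial}$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Straube's theorem on exact regularity of the $\db$-Neumann operator
\cite{Straube08} is derived from Kohn's weighted theory by means of one
commutator estimate and the Lax--Milgram lemma. No regularized boundary value
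problem has to be analyzed, and the Bergman projection in each degree is
treated independently of the others.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in several complex variables is whether the canonical solution
of the $\db$-equation is as smooth as the datum. The answer is governed by the
$\db$-Neumann problem. Accounts of the subject, including the
$\mathcal{L}^{2}$-theory used below, are in
\cite{BoasStraube99, ChenShaw01, Straube10}.

Throughout, $\Omega\subset\mathbb{C}^{n}$ is a bounded pseudoconvex domain with
smooth boundary. For $1\le q\le n$, the $\db$-Neumann operator $N_{q}$ is the
inverse of $\db\,\dbs+\dbs\db$ on $\mathcal{L}^{2}_{(0,q)}(\Omega)$. For
$0\le p\le n$, the Bergman projection $P_{p}$ is the orthogonal projection of
$\mathcal{L}^{2}_{(0,p)}(\Omega)$ onto $\ker\db$. An operator is called
\emph{exactly regular} if it is continuous in every Sobolev space $W^{s}$,
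$s\ge0$. It then preserves smoothness up to the boundary, which is what
\emph{global regularity} means. Both properties fail for $N_{1}$ on the worm
domains \cite{Barrett92, Christ96}.

Kohn and Nirenberg \cite{KohnNirenberg65} obtained exact regularity from a
compactness estimate, and Catlin \cite{Catlin84} established that estimate on a
large class of domains. Boas and Straube \cite{BoasStraube91, BoasStraube93}
obtained it from vector fields that nearly commute with $\db$. In
\cite{Straube08}, Straube found one condition that covers both situations; see
Theorem \ref{main} below. Harrington \cite{Harrington11} later gave another
unifying condition, and Khanh and Raich \cite{KhanhRaich24} extended Straube's
theorem to domains in complex manifolds.

As Straube explains at the end of section 4 of \cite{Straube08}, a priori
estimates are fairly easy to get under his condition. The hard part is to know
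that the norms being estimated are finite. He achieves this by elliptic
regularization, which alters the boundary conditions. His proof then requires
commutator estimates for both $\db$ and $\dbs$, a downward induction on the
degree, an induction on the Sobolev index, and a series of uniform estimates for
the regularized operators. The proof in \cite{KhanhRaich24} follows his argument,
and the related results in \cite{LiuStraube22, WangYuanZhang25} also go through
elliptic regularization.

In the proof given here, the question of finiteness does not come up. Fix $k$.
By a theorem of Kohn \cite{Kohn73}, there is a weight $w=e^{-t|z|^{2}}$ whose
Bergman projection $\Pi$ is continuous in $W^{k}$. The Toeplitz operator
$Sh=\Pi(h/w)$ therefore acts on the $\db$-closed forms in $W^{k}$, and the
unweighted projection is $f\mapsto S^{-1}\Pi(f/w)$. We show that Straube's
condition makes $S$ coercive with respect to a suitable sesquilinear form on this
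space. The Lax--Milgram lemma then inverts $S$ there. Kohn's theorem is the only
regularity result that we quote. It holds on every smooth bounded pseudoconvex
domain, and the proof in \cite{Straube08} uses it too.

Several ingredients are borrowed. The idea of commuting a transversal vector field
through the pairing of $\ker\db$ with the range of $\dbs$ comes from
\cite{BoasStraube91}, as do the standard estimates in Lemma \ref{benign}. Lemma
\ref{levels} and the choice of the vector field are from \cite{Straube08}.
Modifying a derivative by terms of order zero before commuting it with $\db$ is a
device also used in \cite{Harrington11}. The passage from the projections to
$N_{q}$ is due to Boas and Straube \cite{BoasStraube90}. Proofs of all of these
are included. Recovering an orthogonal projection from an oblique one goes back
to Kerzman and Stein \cite{KerzmanStein78}, and inverses of Toeplitz operators
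appear in Engli\v{s}'s work on weighted Bergman kernels \cite{Englis08}. What is
new, as far as we know, is the coercivity of $S$ in Sobolev spaces and its use in
place of regularization.

Section 2 states the theorem and rewrites its hypothesis. The commutator estimate
is in section 3, and the proof of the theorem is in section 4. Section 5 contains
the formulas that express $N_{q}$ through the projections.

\section{A sufficient condition for global regularity}

We write $\|\cdot\|_{s}$ for the norm of $W^{s}(\Omega)$, and $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and inner product of $\mathcal{L}^{2}(\Omega)$. A
primed sum runs over increasing multi-indices.

\begin{theorem}[Straube \cite{Straube08}]\label{main}
Let $\Omega\subset\mathbb{C}^{n}$ be a smooth bounded pseudoconvex domain with
defining function $\rho$, and let $1\le q\le n$. Suppose that defining functions
$\rho_{\epsilon}$ and constants $C_{\epsilon}$, $\epsilon>0$, can be found such
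that
\begin{equation}\label{i}
1/C_{0}<|\nabla\rho_{\epsilon}|<C_{0}\quad\text{on } b\Omega ,
\end{equation}
with $C_{0}$ independent of $\epsilon$, and such that every
$u\in C^{\infty}_{(0,q)}(\overline{\Omega})\cap\dom(\dbs)$ satisfies
\begin{equation}\label{ii}
\sideset{}{'}\sum_{|K|=q-1}\Bigl\|\sum_{j,l=1}^{n}
\frac{\partial^{2}\rho_{\epsilon}}{\partial z_{j}\partial\overline{z}_{l}}
\frac{\partial\rho}{\partial\overline{z}_{j}}\,\overline{u_{lK}}\Bigr\|^{2}
\le\epsilon\bigl(\|\db u\|^{2}+\|\dbs u\|^{2}\bigr)+C_{\epsilon}\|u\|_{-1}^{2}.
\end{equation}
Then for every $s\ge0$ there is a constant $C_{s}$ with
$\|N_{q}u\|_{s}\le C_{s}\|u\|_{s}$ for all $u\in W^{s}_{(0,q)}(\Omega)$.
\end{theorem}

We assume these hypotheses from now on. Constants called $C$ or $c$ are positive
and independent of $\epsilon$, while $C_{\epsilon}$ may depend on $\epsilon$.
All of them may depend on the Sobolev index, but none depends on the forms being
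estimated. Differential operators have coefficients in
$C^{\infty}(\overline{\Omega})$, matrix valued in general, and vector fields act
on the Euclidean coefficients of a form.

Write $\partial_{j}=\partial/\partial z_{j}$ and
$\partial_{\bar{\jmath}}=\partial/\partial\overline{z}_{j}$, and let $\nb u$ be the
collection of all $\partial_{\bar{\jmath}}u$. Let
$\iota_{j}u=\sum_{K}^{\prime}u_{jK}\,d\overline{z}_{K}$ be the pointwise adjoint of
exterior multiplication by $d\overline{z}_{j}$, and set
\[
\iota=\sum_{j}(\partial_{j}\rho)\,\iota_{j},\qquad
L=\sum_{j}(\partial_{\bar{\jmath}}\rho)\,\partial_{j},\qquad T=L-\overline{L}.
\]
A form $u\in W^{1}$ lies in $\dom(\dbs)$ exactly when $\iota u=0$ on $b\Omega$. In
that case $\dbs u$ equals $\vartheta u=-\sum_{j}\iota_{j}\partial_{j}u$. (On
functions, $\iota$ and $\dbs$ are zero.) For such $u$, put
\[
\tn{u}_{s}=\|u\|_{s}+\|\db u\|_{s}+\|\dbs u\|_{s}.
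\]
We use two classical facts, for which see \cite[section 2]{BoasStraube99} or
\cite[chapter 4]{ChenShaw01}. The smooth forms in $\dom(\dbs)$ are dense in
$\dom(\db)\cap\dom(\dbs)$ for the graph norm, and on this space one has the
Morrey--Kohn inequality
\begin{equation}\label{basic}
\|\nb u\|^{2}\le\|\db u\|^{2}+\|\dbs u\|^{2}.
\end{equation}

The left side of \eqref{ii} is $\|A_{\epsilon}u\|^{2}$, where
\[
A_{\epsilon}=\sum_{j}\overline{L(\partial_{\bar{\jmath}}\rho_{\epsilon})}\;\iota_{j}.
\]
The estimate is inherited by forms of higher degree.

\begin{lemma}\label{levels}
For $q\le j\le n$ and $u\in W^{1}_{(0,j)}(\Omega)\cap\dom(\dbs)$,
\begin{equation}\label{hyp}
\|A_{\epsilon}u\|\le C\sqrt{\epsilon}\,\tn{u}_{0}+C_{\epsilon}\|u\|_{-1}.
\end{equation}
\end{lemma}

\emph{Proof}: For $j=q$, this follows from \eqref{ii} by density. Suppose it holds
in degree $j$, and let $u$ have degree $j+1$. Each $\iota_{l}$ anticommutes with
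$\iota$, $\vartheta$ and $A_{\epsilon}$. Thus $\iota_{l}u\in\dom(\dbs)$, and
$\tn{\iota_{l}u}_{0}\le C\tn{u}_{0}$ by \eqref{basic}. Moreover
$\|A_{\epsilon}u\|\le\sum_{l}\|\iota_{l}A_{\epsilon}u\|
=\sum_{l}\|A_{\epsilon}\iota_{l}u\|$. Now apply \eqref{hyp} to the forms
$\iota_{l}u$. $\Box$

\section{Inner products involving commutators with $\overline{\partial}$}

Call a vector field $Y$ \emph{tangential} if $Y\rho=0$ on $b\Omega$. Such fields,
$T$ among them, can be integrated by parts without boundary terms. A correction
of order zero makes them preserve the boundary condition. Indeed, let $\pi$ be a
smooth matrix function on $\overline{\Omega}$, preserving degrees, whose value at
each boundary point is the orthogonal projection onto $\ker\iota$. Set
\[
Y^{\sharp}u=Yu-(Y\pi)u .
\]
If $u=\pi u$ on $b\Omega$, then differentiating along $Y$ gives
$Y^{\sharp}u=\pi Yu$ on $b\Omega$. Also, the commutators of $Y^{\sharp}$ with $\db$
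and $\vartheta$ have order at most one. Hence, for $m\ge1$ and
$u\in W^{m+1}\cap\dom(\dbs)$,
\begin{equation}\label{sharp}
Y^{\sharp}u\in W^{m}\cap\dom(\dbs),\qquad \tn{Y^{\sharp}u}_{m-1}\le C\tn{u}_{m}.
\end{equation}

The next lemma says that $T$ is the only direction that needs attention.

\begin{lemma}\label{benign}
Let $m\ge0$ and $k\ge1$ be integers. For forms $u\in W^{m+1}\cap\dom(\dbs)$ and
$f\in W^{k}$ of any degree,
\begin{gather}
\|\nb u\|_{m}\le C\tn{u}_{m},\label{bar}\\
\|f\|_{k}\le C\bigl(\|T^{k}f\|+\|\nb f\|_{k-1}+\|f\|_{k-1}\bigr).\label{Tk}
\end{gather}
\end{lemma}

\emph{Proof}: For $m=0$, \eqref{bar} is \eqref{basic}. Let $m\ge1$. The symbol of
$D=\db+\vartheta$ at $d\rho$ has square $-L\rho$, so it is invertible on $b\Omega$.
Therefore each first derivative is a matrix multiple of $D$ plus a matrix of
tangential fields. With $Y$ running through the finitely many fields that occur,
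\[
\|v\|_{m}\le C\Bigl(\sum_{Y}\|Yv\|_{m-1}+\|Dv\|_{m-1}+\|v\|_{m-1}\Bigr).
\]
Take $v=\partial_{\bar{\jmath}}u$. Since $D$ commutes with $\partial_{\bar{\jmath}}$,
the last two terms are at most $C\tn{u}_{m}$. By induction on $m$ and
\eqref{sharp}, so is
$\|Yv\|_{m-1}\le\|\partial_{\bar{\jmath}}Y^{\sharp}u\|_{m-1}+C\|u\|_{m}$. This
proves \eqref{bar}.

For \eqref{Tk} we may take $f$ smooth. Choose smooth functions $c_{j}$ equal to
$\partial_{j}\rho/L\rho$ on $b\Omega$. Then
$\partial_{j}=Y_{j}+c_{j}T+c_{j}\overline{L}$, where $Y_{j}=\partial_{j}-c_{j}L$ is
tangential and of type $(1,0)$. Two integrations by parts give
$\|Y_{j}f\|^{2}\le\|\overline{Y_{j}}f\|^{2}+C\|f\|\|f\|_{1}$, and the case $k=1$
follows. Applying that case to derivatives of $T^{i}f$ gives, for $0\le i<k$,
\[
\|T^{i}f\|_{k-i}\le C\bigl(\|T^{i+1}f\|_{k-i-1}+\|\nb f\|_{k-1}+\|f\|_{k-1}\bigr).
\]
These $k$ inequalities combine to \eqref{Tk}. $\Box$
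\smallskip

On $b\Omega$ we have $L\rho_{\epsilon}=|\nabla\rho|\,|\nabla\rho_{\epsilon}|/4$. By
\eqref{i}, we can therefore choose real functions
$\psi_{\epsilon}\in C^{\infty}(\overline{\Omega})$ with
\begin{equation}\label{psi}
\psi_{\epsilon}L\rho_{\epsilon}=1\ \text{ on } b\Omega,\qquad
1/C\le\psi_{\epsilon}\le C\ \text{ on }\overline{\Omega}.
\end{equation}
The range of $\dbs$ is orthogonal to $\ker\db$. Our main estimate shows that this
nearly remains true after $k$ differentiations by $\psi_{\epsilon}T$.

\begin{lemma}\label{key}
Let $k\ge1$ and $q-1\le p\le n-1$. Suppose that
$u\in W^{2k+1}_{(0,p+1)}(\Omega)\cap\dom(\dbs)$, and that
$h\in W^{2k+1}_{(0,p)}(\Omega)$ is $\db$-closed. Then
\[
\bigl|\bigl(\psi_{\epsilon}^{2k}T^{k}\dbs u,\,T^{k}h\bigr)\bigr|
\le\bigl(C\sqrt{\epsilon}\,\tn{u}_{k}+C_{\epsilon}\tn{u}_{k-1}\bigr)\|h\|_{k}.
\]
\end{lemma}

\emph{Proof}: Write $\psi$, $r$, $A$ for $\psi_{\epsilon}$, $\rho_{\epsilon}$,
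$A_{\epsilon}$, and let $\equiv$ denote equality up to an error bounded by
$C_{\epsilon}\tn{u}_{k-1}\|h\|_{k}$.

We first dispose of the lower order terms. By a \emph{remainder} we mean an
operator $R=\sum_{i=0}^{2k-2}E_{i}T^{i}$, where the $E_{i}$ have order at most one
and may depend on $\epsilon$. The adjoint $T^{*}$ is $T$ plus a function, and
$[T,E_{i}]$ has order at most one. Integrating by parts at most $k-1$ factors $T$
therefore gives
\begin{equation}\label{rem}
|(v,Rh)|\le C_{\epsilon}\|v\|_{k-1}\|h\|_{k},\qquad v\in W^{k-1}.
\end{equation}
Consider a product of $2k$ first order operators, all but at most one of which
have the form $gT+(\text{order zero})$ with a scalar function $g$. Reordering the
factors, moving the functions $g$, or dropping these terms of order zero changes
the product only by a remainder.

Let $X=\psi L$, and define
\[
M=X-\bigl(\db\circ\psi\iota+\psi\iota\circ\db\bigr).
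\]
Because $\db\iota_{j}+\iota_{j}\db=\partial_{\bar{\jmath}}$, the operator in
parentheses is $\overline{X}$ plus a term of order zero. It commutes with $\db$,
since $\db^{2}=0$. Thus
\[
M=\psi T+(\text{order zero}),\qquad
[\db,M]=[\db,X]=\sum_{j}d\overline{z}_{j}\wedge[\partial_{\bar{\jmath}},X].
\]
Put $\varphi=\psi^{2k-1}T^{2k-1}h$. Using \eqref{rem} with $v=\dbs u$ and with
$v=u$, as well as $\db h=0$, we obtain
\begin{align}
\bigl(\psi^{2k}T^{k}\dbs u,T^{k}h\bigr)&\equiv\bigl(\dbs u,M^{2k}h\bigr)
=\bigl(u,[\db,M^{2k}]h\bigr)\notag\\
&\equiv 2k\sum_{j}\bigl(\iota_{j}u,[\partial_{\bar{\jmath}},X]\varphi\bigr).
\label{step1}
\end{align}
Introduce the vector fields
$Z_{j}=[\partial_{\bar{\jmath}},X]+(X\partial_{\bar{\jmath}}r)X$, which are of type
$(1,0)$. By the definition of $A$,
\begin{equation}\label{step2}
\sum_{j}\bigl(\iota_{j}u,[\partial_{\bar{\jmath}},X]\varphi\bigr)
=\sum_{j}(\iota_{j}u,Z_{j}\varphi)-(Au,\psi X\varphi).
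\end{equation}

We integrate by parts in the sum on the right. Since $Xr=1$ on $b\Omega$, there is
a function $\gamma$ such that, on $b\Omega$,
\[
Z_{j}r=\partial_{\bar{\jmath}}(Xr)=\gamma\,\partial_{\bar{\jmath}}\rho,
\qquad\text{and so}\qquad
\sum_{j}\overline{Z_{j}r}\;\iota_{j}u=\overline{\gamma}\,\iota u=0 .
\]
Hence the boundary terms cancel, and the sum equals $(v,\varphi)$ with
$v=\sum_{j}Z_{j}^{*}\iota_{j}u$. The formal adjoint $Z_{j}^{*}$ is
$-\overline{Z_{j}}$ plus a function, so $v$ involves only $u$ and $\nb u$. By
\eqref{bar}, $\|v\|_{k-1}\le C_{\epsilon}\tn{u}_{k-1}$. As $\psi^{2k-1}T^{2k-1}$ is
a remainder, \eqref{rem} gives $(v,\varphi)\equiv0$.

For the last term in \eqref{step2}, we use \eqref{rem} once more, and then the
fact that $(T^{*})^{k}A-A(T^{\sharp})^{k}$ has order at most $k-1$:
\[
(Au,\psi X\varphi)\equiv\bigl(Au,T^{k}\psi^{2k+1}LT^{k-1}h\bigr)
\equiv\bigl(A(T^{\sharp})^{k}u,\psi^{2k+1}LT^{k-1}h\bigr).
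\]
By \eqref{psi}, the modulus of the right side is at most
$C\|A(T^{\sharp})^{k}u\|\,\|h\|_{k}$. By \eqref{sharp}, Lemma \ref{levels} applies
to $(T^{\sharp})^{k}u$ and yields
\[
\|A(T^{\sharp})^{k}u\|\le C\sqrt{\epsilon}\,\tn{u}_{k}+C_{\epsilon}\|u\|_{k-1}.
\]
The constant in front of $\sqrt{\epsilon}$ is independent of $\epsilon$ because
$T^{\sharp}$ is. Together with \eqref{step1} and \eqref{step2}, this proves the
lemma. $\Box$

\section{Proof of Theorem \ref{main}}

For $t>0$, let $w=e^{-t|z|^{2}}$. With respect to the inner product
$(w\,\cdot,\cdot)$, the adjoint of $\db$ is $\dbs_{t}=w^{-1}\dbs w$. Denote the
corresponding $\db$-Neumann operators and Bergman projections by $N_{t,j}$ and
$P_{t,j}$. As in the unweighted case, $N_{t,j}$ maps $\ker\db$ into itself, and
$P_{t,j-1}=I-\dbs_{t}N_{t,j}\db$ on $\dom(\db)$. We write $N_{t,j}\db$ also for the
bounded extension of this operator, which is the weighted adjoint of
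$\dbs_{t}N_{t,j}$. Kohn's theorem, in its usual form, reads as follows
(\cite{Kohn73}; see also \cite{BoasStraube90}, \cite[section 6.1]{ChenShaw01},
\cite[chapter 5]{Straube10}).

\begin{proposition}[Kohn]\label{kohn}
Let $\Omega\subset\mathbb{C}^{n}$ be any smooth bounded pseudoconvex domain, and
let $m\in\mathbb{N}$. If $t$ is large enough, then $N_{t,j}$, $\dbs_{t}N_{t,j}$,
$N_{t,j}\db$ and $P_{t,j-1}$ are continuous in $W^{s}$ for $0\le s\le m$ and
$1\le j\le n$.
\end{proposition}

By interpolation, it is enough to prove Theorem \ref{main} when $s$ is an integer
$k\ge1$. By Lemma \ref{reduction} in section 5, it is then enough to show that
$P_{p}$ is continuous in $W^{k}$ for $q-1\le p\le n-1$; note that $P_{n}=I$. Fix
$k$ and $p$, and fix $t$ as in Proposition \ref{kohn} with $m=2k+1$. Constants may
now depend on $t$, which has been chosen before $\epsilon$. Put $\Pi=P_{t,p}$ and
\[
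H=W^{k}_{(0,p)}(\Omega)\cap\ker\db,\qquad Sh=\Pi(h/w).
\]
Then $H$ is a Hilbert space with the norm $\|\cdot\|_{k}$, and $S$ is a bounded
operator on $H$.

\emph{It suffices to show that each $g\in H$ equals $Sh$ for some $h\in H$ with
$\|h\|_{k}\le C\|g\|_{k}$.} Indeed, given $f\in W^{k}_{(0,p)}(\Omega)$, take
$g=\Pi(f/w)$. Then $\Pi((f-h)/w)=0$, which says that $f-h$ is orthogonal to
$\ker\db$ in the unweighted inner product. So $P_{p}f=h$, and
$\|P_{p}f\|_{k}\le C\|f\|_{k}$.

The forms in $H\cap W^{2k+1}$ are dense in $H$, as one sees by applying $\Pi$ to
smooth approximations. Let $h$ be such a form, and set
\[
y=h-wSh,\qquad u=wN_{t,p+1}\bigl(\db(1/w)\wedge h\bigr).
\]
Both belong to $W^{2k+1}$. The form $\db(1/w)\wedge h=\db(h/w)$ is $\db$-closed, and
hence so is $u/w$. Consequently $u$ and $y$ lie in $\dom(\dbs)$, with
\begin{gather*}
\dbs u=w(I-\Pi)(h/w)=y,\qquad \db u=\db(\log w)\wedge u,\\
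\dbs y=0,\qquad \db y=-\db w\wedge Sh .
\end{gather*}
Proposition \ref{kohn} now gives
\begin{equation}\label{uy}
\tn{u}_{s}+\tn{y}_{s}\le C\|h\|_{s},\qquad s=k-1,\;k.
\end{equation}

For $f,g\in W^{k}_{(0,p)}(\Omega)$, define
\[
\langle f,g\rangle=\bigl(\psi_{\epsilon}^{2k}T^{k}f,T^{k}g\bigr)
+\sum_{|\beta|\le k-1}\bigl(\partial^{\beta}\nb f,\partial^{\beta}\nb g\bigr),
\]
where the $\partial^{\beta}$ are the real partial derivatives. By \eqref{Tk} and
\eqref{psi},
\begin{equation}\label{lower}
\langle f,f\rangle\ge c\|f\|_{k}^{2}-\|f\|_{k-1}^{2},
\end{equation}
with $c$ independent of $\epsilon$. To estimate $\langle y,h\rangle$, apply Lemma
\ref{key} to the first term, and \eqref{bar} (for $y$, with $m=k-1$) to the
second. In view of \eqref{uy}, the result is
\begin{equation}\label{small}
|\langle y,h\rangle|\le
\bigl(C\sqrt{\epsilon}\,\|h\|_{k}+C_{\epsilon}\|h\|_{k-1}\bigr)\|h\|_{k}.
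\end{equation}
Fix $\epsilon$ so small that $C\sqrt{\epsilon}\le c/2$, where $c$ and $C$ are the
constants in \eqref{lower} and \eqref{small}. Since $wSh=h-y$, we get
\begin{equation}\label{garding1}
\re\langle wSh,h\rangle\ge\tfrac{c}{2}\|h\|_{k}^{2}-C_{\epsilon}\|h\|_{k-1}\|h\|_{k}.
\end{equation}
By density, this holds for all $h\in H$. The product rule and \eqref{lower} also
give
\begin{equation}\label{garding2}
\re\langle wh,h\rangle\ge c\,(\min_{\overline{\Omega}}w)\|h\|_{k}^{2}
-C_{\epsilon}\|h\|_{k-1}\|h\|_{k}.
\end{equation}

It remains to remove the lower order terms. For $h\in H$ we have
$(wSh,h)=\|h\|^{2}$ by the definition of $\Pi$, and
$(wh,h)\ge(\min_{\overline{\Omega}}w)\|h\|^{2}$. Moreover,
$\|h\|_{k-1}\le\eta\|h\|_{k}+C_{\eta}\|h\|$ for every $\eta>0$. So if $\lambda$ is
large, \eqref{garding1} and \eqref{garding2} show that the bounded sesquilinear
form
\[
B(f,g)=\langle wf,g\rangle+\lambda(wf,g)
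\]
satisfies, for some $c'>0$ and all $h\in H$,
\begin{equation}\label{coercive}
\re B(Sh,h)\ge c'\|h\|_{k}^{2},\qquad \re B(h,h)\ge c'\|h\|_{k}^{2}.
\end{equation}

Let $g\in H$. By the first inequality in \eqref{coercive}, the Lax--Milgram lemma
applies to the form $B(S\,\cdot,\cdot)$ on $H$. It provides $h\in H$ with
$\|h\|_{k}\le C\|g\|_{k}$ and $B(Sh,f)=B(g,f)$ for all $f\in H$. Taking $f=Sh-g$
and using the second inequality, we find $Sh=g$. Theorem \ref{main} is proved.
$\Box$
\smallskip

\underline{\emph{Remark}:} An a priori estimate for $P_{p}$ amounts to a lower bound
$\|Sh\|_{k}\ge c\|h\|_{k}$, and this does not by itself make $S$ surjective. The
distinction matters: on the worm domains, $N_{1}$ satisfies a priori estimates in
Sobolev spaces that it does not preserve \cite{Christ96}. The commutator estimate,
however, gives the stronger inequality \eqref{coercive}, and surjectivity comes
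with it.

\section{On the formulas linking $N_{q}$ to the Bergman projections}

For completeness, we prove the implication from \cite{BoasStraube90} that was used
above. It does not involve the hypotheses \eqref{i} and \eqref{ii}.

\begin{lemma}\label{reduction}
Let $1\le q\le n$ and $k\in\mathbb{N}$. If $P_{q-1}$, $P_{q}$ and (when $q<n$)
$P_{q+1}$ are continuous in $W^{k}$, then so is $N_{q}$.
\end{lemma}

\emph{Proof}: Let $G_{j}=\dbs N_{j}$. Then $G_{j}f$ is the solution of
$\db v=P_{j}f$ that is orthogonal to $\ker\db$. Another solution is
$\dbs_{t}N_{t,j}P_{j}f$. This gives the first of the following formulas, and the
second follows by taking unweighted adjoints:
\[
G_{j}=(I-P_{j-1})\,\dbs_{t}N_{t,j}\,P_{j},\qquad
G_{j}^{*}=P_{j}\,w\,(N_{t,j}\db)\,w^{-1}(I-P_{j-1}).
\]
By Proposition \ref{kohn} with $m=k$, both operators are continuous in $W^{k}$ for
$j=q$ and, when $q<n$, for $j=q+1$. Finally, $\db N_{q}=G_{q+1}^{*}$, so that
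\[
N_{q}=N_{q}\bigl(\db\,\dbs+\dbs\db\bigr)N_{q}=G_{q}^{*}G_{q}+G_{q+1}G_{q+1}^{*},
\]
where the last term is absent if $q=n$. $\Box$

\begin{thebibliography}{99}

\bibitem{Barrett92}
D.~E. Barrett, \emph{Behavior of the Bergman projection on the
Diederich--Forn{\ae}ss worm}, Acta Math. \textbf{168} (1992), 1--10.

\bibitem{BoasStraube90}
H.~P. Boas and E.~J. Straube, \emph{Equivalence of regularity for the Bergman
projection and the $\db$-Neumann operator}, Manuscripta Math. \textbf{67} (1990),
25--33.

\bibitem{BoasStraube91}
H.~P. Boas and E.~J. Straube, \emph{Sobolev estimates for the $\db$-Neumann
operator on domains in $\mathbb{C}^{n}$ admitting a defining function that is
plurisubharmonic on the boundary}, Math. Z. \textbf{206} (1991), 81--88.

\bibitem{BoasStraube93}
H.~P. Boas and E.~J. Straube, \emph{De Rham cohomology of manifolds containing the
points of infinite type, and Sobolev estimates for the $\db$-Neumann problem},
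J. Geom. Anal. \textbf{3} (1993), 225--235.

\bibitem{BoasStraube99}
H.~P. Boas and E.~J. Straube, \emph{Global regularity of the $\db$-Neumann problem:
a survey of the $L^{2}$-Sobolev theory}, Several Complex Variables, MSRI Publ. 37,
Cambridge Univ. Press, 1999, 79--111.

\bibitem{Catlin84}
D.~Catlin, \emph{Global regularity of the $\db$-Neumann problem}, Complex Analysis
of Several Variables, Proc. Sympos. Pure Math. 41, Amer. Math. Soc., 1984, 39--49.

\bibitem{ChenShaw01}
S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex
Variables}, AMS/IP Stud. Adv. Math. 19, Amer. Math. Soc., 2001.

\bibitem{Christ96}
M.~Christ, \emph{Global $C^{\infty}$ irregularity of the $\db$-Neumann problem for
worm domains}, J. Amer. Math. Soc. \textbf{9} (1996), 1171--1214.

\bibitem{Englis08}
M.~Engli\v{s}, \emph{Toeplitz operators and weighted Bergman kernels}, J. Funct.
Anal. \textbf{255} (2008), 1419--1457.

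\bibitem{Harrington11}
P.~S. Harrington, \emph{Global regularity for the $\db$-Neumann operator and bounded
plurisubharmonic exhaustion functions}, Adv. Math. \textbf{228} (2011), 2522--2551.

\bibitem{KerzmanStein78}
N.~Kerzman and E.~M. Stein, \emph{The Szeg\H{o} kernel in terms of
Cauchy--Fantappi\`{e} kernels}, Duke Math. J. \textbf{45} (1978), 197--224.

\bibitem{KhanhRaich24}
T.~V. Khanh and A.~Raich, \emph{Global regularity for the $\db$-Neumann problem on
pseudoconvex manifolds}, arXiv:2408.04512.

\bibitem{Kohn73}
J.~J. Kohn, \emph{Global regularity for $\db$ on weakly pseudo-convex manifolds},
Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

\bibitem{KohnNirenberg65}
J.~J. Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure
Appl. Math. \textbf{18} (1965), 443--492.

\bibitem{LiuStraube22}
B.~Liu and E.~J. Straube, \emph{Diederich--Forn{\ae}ss index and global regularity
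in the $\db$-Neumann problem: domains with comparable Levi eigenvalues},
arXiv:2207.14197.

\bibitem{Straube08}
E.~J. Straube, \emph{A sufficient condition for global regularity of the
$\db$-Neumann operator}, Adv. Math. \textbf{217} (2008), 1072--1095;
arXiv:math/0510354.

\bibitem{Straube10}
E.~J. Straube, \emph{Lectures on the $\mathcal{L}^{2}$-Sobolev Theory of the
$\db$-Neumann Problem}, ESI Lectures in Mathematics and Physics, European Math.
Soc., 2010.

\bibitem{WangYuanZhang25}
Q.~Wang, Y.~Yuan, and X.~Zhang, \emph{Sobolev regularity for the $\db$-Neumann
operator and transverse vector fields}, arXiv:2506.10372.

\end{thebibliography}

\end{document}
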